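\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\noindent{\it #1.} }{\hfill$\blacksquare$\medskip}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Periodic problem for the Toda lattice\\ with constraint of type B}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of the Toda lattice with constraint of type B that are periodic in the lattice variable and in the first time. In both real forms of the equation, every smooth periodic solution is a limit of Prym theta-function solutions that have the same periods and come from smooth curves. In the defocusing form, the Cauchy problem with arbitrary smooth periodic data has a unique global solution, and its Toda variables are almost periodic in time.
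\end{abstract}

\tableofcontents

\section{Introduction}

The Toda lattice with constraint of type B (B-Toda) was defined by Krichever and Zabrodin \cite{KZ} as a subhierarchy of the 2D Toda lattice \cite{UT}; a closely related hierarchy had appeared in \cite{GK}. With $x=t_1$ and $t=t_2$, its lowest equations are
\begin{equation}\label{sys}
\p_x\log (v_nv_{n+1})=\frac{f_{n+1}}{v_{n+1}}-\frac{f_n}{v_n},\qquad
\p_tv_n-\p_xf_n=2v_n^2(v_{n-1}-v_{n+1}).
\end{equation}
The main construction of \cite{KZ} starts from a smooth curve with an involution having two fixed points, and gives the solutions
\begin{equation}\label{theta}
v_n=C\,\frac{\theta_{n+1}\theta_{n-1}}{\theta_n^2},\qquad
\theta_n=\Theta_{\rm Pr}(\vec z+n\vec u_0+x\vec u_1+t\vec u_2),
\end{equation}
where $\Theta_{\rm Pr}$ is the Prym theta-function. Later the hierarchy was identified with large BKP \cite{PZ1,GWRC}, and other special solutions were found: solitons \cite{PZ1}, elliptic solutions \cite{PZ2} and solutions coming from the Toda chain \cite{Z26}. As far as we know, nothing has been proved about general periodic solutions or about the Cauchy problem.

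We show that the solutions (\ref{theta}) are complete, and use them to solve the periodic problem. If $v$ and $f$ have period $N$ in $n$ and $2\pi$ in $x$, the substitution $v_n=\kappa e^{u_n-u_{n-1}}$ turns (\ref{sys}) into an evolution equation for $u$ with the parameter $\eps=-\kappa^2$. It has two real forms, $\eps>0$ (which we call defocusing) and $\eps<0$. Our results are as follows.
\begin{itemize}
\item Every smooth periodic initial datum, real or complex, is a $C^\infty$ limit of data (\ref{theta}) with the same periods (Theorem \ref{th:dense}). In both real forms, every smooth periodic solution is a limit of solutions (\ref{theta}) on compact time intervals (Theorem \ref{th:approx}).
\item For $\eps>0$, the Cauchy problem has a unique global solution for all smooth real periodic data, with no smallness assumption (Theorem \ref{th:global}).
\item For this solution, $v_nv_{n-1}$ is almost periodic in $t$. For odd $N$, so is $v_n$ (Theorem \ref{th:ap}).
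\end{itemize}
For even $N$, formula (\ref{theta}) is taken together with the symmetry $(v_n,f_n)\to\gamma^{(-1)^n}(v_n,f_n)$ of (\ref{sys}), where $\gamma$ is a constant.

The model for these statements is the periodic theory of KdV \cite{MO,MT} and of KP-2 \cite{K89,FKT}. In particular, Krichever \cite{K89} proved density of finite-gap potentials for the heat operator and the two-dimensional Schr\"odinger operator. Closing the high gaps by correcting the high Fourier modes is a known idea for Hill and Dirac operators \cite{Po,DM,KK}. Slit domains go back to \cite{MO}, the link between positivity and M-curves is familiar from \cite{DN,KO}, and theta-functions of large genus are used for almost periodicity in \cite{MT,FKT}. Three further points have to be settled here. The approximating curves must be smooth and carry Prym data, which a finite-gap property alone does not give. The conserved quantities are in general indefinite, but those of order $1$ modulo $2N$ turn out to be coercive. Finally, the theta-functions must be estimated uniformly in the genus.

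Section 2 contains the equation, the results of \cite{KZ} that we use, and the spectral curve. Density is proved in section 3, the Cauchy problem is treated in section 4, and almost periodicity in section 5. The appendix collects auxiliary facts about sign changes and M-curves.

\section{The periodic Toda lattice of type B}

\subsection{The equation}

Fix $N\geq3$ and put $\zeta=e^{2\pi i/N}$. We call a function of $(n,x)$ periodic if it has period $N$ in $n$ and $2\pi$ in $x$. A prime means $\p_x$. We write
$$
\Lambda=e^{\p_n},\qquad S=\Lambda-\Lambda^{-1},\qquad \av h=\frac1N\sum_{n=1}^Nh_n,\qquad \Pi h=h-\av h .
$$
On functions with zero average, $\Lambda-1$ is invertible and ${\cal T}=(\Lambda+1)(\Lambda-1)^{-1}$ is a real skew-symmetric matrix. The letters $c,C$ stand for constants that may change from line to line.

Let $\log v$ and $f$ be smooth and periodic. The first equation in (\ref{sys}) gives
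\begin{equation}\label{vu}
v_n=\kappa e^{u_n-u_{n-1}},\qquad f_n=v_n(u_n'+u_{n-1}'+c_0),\qquad \av u=0,
\end{equation}
with $\kappa=\kappa(t)$ and $c_0=c_0(x,t)$. Dividing the second equation by $v_n$ and averaging, we get $\p_t\log\kappa=c_0'$. By periodicity both sides vanish, and $c_0(t)$ is removed by a time-dependent shift of $x$. Put
$$
\eps=-\kappa^2,\qquad p_n=u'_{n-1},\qquad b_n=-v_nv_{n-1}=\eps e^{u_n-u_{n-2}}.
$$
Then (\ref{sys}) becomes
\begin{equation}\label{eq}
\p_tu={\cal T}u''+\Pi\bigl(u'^2+2\Lambda b\bigr).
\end{equation}
A \emph{potential} is a pair $(\kappa,u)$ with $\kappa\in\CC^*$ and $u$ periodic, $\av u=0$. It is \emph{real} if $u$ and $\eps$ are real. The defocusing case $\eps>0$ is, after rescaling, the case of positive $v$ and imaginary $t_1$.

The first auxiliary linear problem is
\begin{equation}\label{psi}
\psi'=vS\psi .
\end{equation}
The substitution $\psi_n=\kappa^{-n}e^{-u_{n-1}}\phi_n$ brings it to the standard Toda gauge:
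\begin{equation}\label{phi}
\phi_n'=\phi_{n+1}+p_n\phi_n+b_n\phi_{n-1}.
\end{equation}

\subsection{Algebraic-geometrical solutions}

Let $\Gamma$ be a smooth compact curve of genus $g$ with an involution $\iota$ that has exactly two fixed points $Q_1,Q_2$. Let $k^{-1}$ be a local parameter at a point $P_\infty\neq Q_i$, and put $P_0=\iota P_\infty$. Let $D$ be a non-special effective divisor of degree $g$, not containing $Q_1$, with
\begin{equation}\label{prym}
D+\iota D\sim{\cal K}+Q_1+Q_2 ,
\end{equation}
where ${\cal K}$ is the canonical class. The Baker-Akhiezer function $\Psi_n(x,t,P)$ is meromorphic outside $P_0,P_\infty$, has poles at most at $D$, equals $1$ at $Q_1$, and satisfies
$$
\Psi_n(P)=k^ne^{kx+k^2t}O(1),\qquad \Psi_n(\iota P)=k^{-n}e^{-kx-k^2t}O(1),\qquad P\to P_\infty .
$$
We quote the following from \cite[sections 2.3 and 3]{KZ}, keeping the normalization constants free.

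\begin{theorem}\label{th:KZ}
For generic $(x,t)$ the function $\Psi$ exists and is unique. It satisfies
\begin{equation}\label{lin}
\Psi'=vS\Psi,\qquad \p_t\Psi=(f+v\Lambda v+v\Lambda^{-1}v)S\Psi,
\end{equation}
where $(v,f)$ solves (\ref{sys}) and $v$ is given by (\ref{theta}). In terms of the Riemann theta-function,
\begin{equation}\label{btau}
b_n=C\,\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\qquad \tau_n=\Theta(\vec Z+n\vec U_0+x\vec U_1+t\vec U_2).
\end{equation}
Here $\Theta(\vec A(P)-\vec A(P_\infty)+\vec Z)$ has the zero divisor $D$, and $\vec U_0=\vec A(P_0)-\vec A(P_\infty)$. For $j=1,2$, the vector $2\pi i\vec U_j$ consists of the ${\sf b}$-periods of the normalized differential with principal parts $dk^j$ at $P_\infty$ and $-\iota^*dk^j$ at $P_0$.
\end{theorem}

In \cite{KZ}, $\theta_n^2$ is shown to be proportional to the theta-function in the denominator of $\Psi_n$. Hence, by Riemann's theorem, $\theta_n(x,t)\neq0$ wherever $\Psi_n(x,t,\cdot)$ exists and is unique. A change of the homology basis affects only the constant in (\ref{btau}).

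We call these solutions \emph{Prym solutions}, allowing the factor $\gamma^{(-1)^n}$ when $N$ is even. This factor changes neither $p$ nor $b$. The values of Prym solutions at $t=0$ are \emph{Prym potentials}.

\subsection{The spectral curve}

Let $E_w$ be the space of sequences with $\psi_{n+N}=w\psi_n$, and let $M(w)$ be the monodromy of (\ref{psi}) on $E_w$ over $0\leq x\leq2\pi$. The spectral curve is
$$
{\cal C}=\{(w,\rho)\in(\CC^*)^2:\ F(w,\rho)=0\},\qquad F=\det(\rho-M(w)).
$$
The spaces $E_w$ and $E_{1/w}$ are dual under $\av{\psi\chi}$. Since $S$ is skew, $\av{\psi S\chi}$ does not depend on $x$ when $\psi$ and $\chi$ solve (\ref{psi}). So if $M(1/w)\chi=\rho^{-1}\chi$, then $S\chi$ is zero or a left eigenvector of $M(w)$ with eigenvalue $\rho$.

The eigenvalues of $S$ on $E_w$ are $z-z^{-1}$, where $z^N=w$. The kernel of $S$ consists of $2$-periodic sequences, and these solve (\ref{psi}) for every $v$. It follows that ${\cal C}$ is invariant under
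$$
\iota(w,\rho)=(w^{-1},\rho^{-1})
$$
and contains $(1,1)$ and $((-1)^N,1)$. For even $N$, the matrix $M(1)$ has two independent fixed vectors, so $(1,1)$ is always a singular point.

Equation (\ref{phi}) has a unique formal solution
\begin{equation}\label{formal}
\phi_n=k^n\exp\Bigl(kx+\sum_{l\geq1}k^{-l}\int_0^x\mu_l\,dx\Bigr)\sum_{l\geq0}\xi_{l,n}(x)k^{-l}
\end{equation}
with periodic $\xi_l$, where $\xi_0=1$ and $\av{\xi_l}=0$ for $l>0$. With $\xi_{-1}=0$, it is found from
\begin{equation}\label{rec}
\mu_l=\av{p\xi_l+b\Lambda^{-1}\xi_{l-1}},\qquad
(\Lambda-1)\xi_{l+1}=\xi_l'-p\xi_l-b\Lambda^{-1}\xi_{l-1}+\sum_{i=1}^l\mu_i\xi_{l-i}.
\end{equation}
We denote by $I_l$ the mean value of $\mu_l$ in $x$.

\section{Density of Prym potentials}

\begin{theorem}\label{th:dense}
Every smooth potential $(\kappa,u)$ is the limit of Prym potentials $(\kappa_\nu,u^\nu)$ with the same periods, with $u^\nu\to u$ in $C^\infty$. If $(\kappa,u)$ is real, they can be chosen real. If moreover $\eps>0$, one can take $\kappa_\nu=\kappa$.
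\end{theorem}

The proof has three steps: closing the high gaps, opening all the others, and recognizing the Baker-Akhiezer function.

\subsection{Closing the high gaps}

Put $e_{jm}=\zeta^{jn}e^{imx}$, where $j\in\ZZ/N\ZZ$ and $m\in\ZZ$. For $h=\sum h_{jm}e_{jm}$ let $\|h\|_s=\sum(1+|m|)^s|h_{jm}|$. This is a Banach algebra norm. For $j\neq0$ define the resonance points
$$
k_{jm}=\frac{im}{\zeta^j-1}.
$$
Their moduli form finitely many arithmetic progressions. So there is $\delta=\delta(N)>0$ such that arbitrarily large numbers $R$ lie at distance at least $\delta$ from all $|k_{jm}|$. We use only such $R$. A mode $e_{jm}$ with $j\neq0$ is \emph{high} if $|k_{jm}|>R$, and \emph{low} otherwise.

Fix $s\geq1$ and $C_0>2$. Let ${\cal P}$ be the finite-dimensional convex domain of pairs $(\log\kappa,a)$, where $a$ is a combination of low modes, $|\log\kappa|<C_0$ and $\|a\|_{s+2}<C_0$. In the next lemma the constants depend only on $N$, $s$ and $C_0$.

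\begin{lemma}\label{lem:close}
For large $R$ there is a holomorphic function $h(\kappa,a)$ on ${\cal P}$ with the following properties. It contains only high modes, $\|h'\|_s\leq C/R$, $h(\kappa,0)=0$, and $h$ is real when $(\kappa,a)$ is real. For $u=a+h$, equation (\ref{phi}) has a solution
\begin{equation}\label{floq}
\phi_n=k^ne^{\lambda(k)x}y_n(x,k)
\end{equation}
with periodic $y$. The functions $y-1$ and $\lambda-k$ are holomorphic in $|k|>R$, bounded by $C/R$, and vanish at $k=\infty$.
\end{lemma}

\begin{proof}
Let ${\cal B}$ be the Banach algebra of series $\Phi=\sum\Phi_{jm}(k)e_{jm}$ with coefficients holomorphic in $|k|>R$ and norm $\|\Phi\|=\sum(1+|m|)^s\sup|\Phi_{jm}|$. The operator $\p_x-k(\Lambda-1)$ multiplies $e_{jm}$ by $d_{jm}=im-k(\zeta^j-1)$. Define
$$
{\cal E}\Phi=\sum_{\rm high}\Phi_{jm}(k_{jm})\,e_{jm},\qquad
{\cal R}\Phi=\sum_{(j,m)\neq(0,0)}\frac{(\Phi-{\cal E}\Phi)_{jm}}{d_{jm}}\,e_{jm}.
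$$
Each quotient is holomorphic in $|k|>R$. On $|k|=R$ we have $|d_{jm}|\geq\min(1,|\zeta-1|\delta)$. By the maximum principle ${\cal R}$ is bounded uniformly in $R$, and clearly $\|{\cal E}\|\leq1$. Moreover,
\begin{equation}\label{res}
\bigl(\p_x-k(\Lambda-1)\bigr){\cal R}\Phi=\Phi-{\cal E}\Phi-\Phi_{00}.
\end{equation}

Write $p=p^0+q$, where $p^0_n=a'_{n-1}$ and $q_n=h'_{n-1}$. High modes have $m\neq0$, so $q$ determines $h$, and we take $q$ as the unknown. The function $y$ must satisfy
$$
y'=(k\Lambda+p+k^{-1}b\Lambda^{-1}-\lambda)y .
$$
Let $\eta=-(\Lambda-1)^{-1}p^0$ and $G=1+k^{-1}\eta\Lambda^{-1}$. Since $[\Lambda,\eta\Lambda^{-1}]=-p^0$, the substitution $y=G(1+\xi)$, $\lambda=k+\mu$ gives
\begin{equation}\label{xi}
\bigl(\p_x-k(\Lambda-1)\bigr)\xi=(q+{\cal V}-\mu)(1+\xi),
\end{equation}
where
$$
{\cal V}=G^{-1}qG-q+k^{-1}G^{-1}\bigl((p^0\eta-\eta')\Lambda^{-1}+b\Lambda^{-1}G\bigr).
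$$
For $\|q\|_s\leq1$, the operator ${\cal V}$ on ${\cal B}$ and its derivative in $q$ have norm $O(1/R)$. Set
$$
\mu=\bigl({\cal V}(1+\xi)+q\xi\bigr)_{00},\qquad \Phi={\cal V}(1+\xi)+q\xi-\mu(1+\xi),
$$
and consider, for $\xi\in{\cal B}$ with $\xi_{00}=0$ and for $q$ in the span of the high modes, the system
\begin{equation}\label{fix}
\xi={\cal R}\Phi,\qquad q=-{\cal E}\Phi .
\end{equation}
On the ball $\|\xi\|,\|q\|_s\leq r\leq1$ we have $\|\Phi\|\leq C(R^{-1}+r^2)$, and $\Phi$ has Lipschitz constant at most $C(R^{-1}+r)$. So (\ref{fix}) is a contraction when $r$ is a suitable multiple of $1/R$. Its fixed point depends holomorphically on the parameters. Since $\Phi_{00}=0$, formula (\ref{res}) shows that it solves (\ref{xi}).

For $a=0$ the fixed point is $\xi=q=0$. For real $(\kappa,a)$ the system is invariant under $\xi(k)\to\overline{\xi(\bar k)}$, $q\to\bar q$, because $\overline{k_{jm}}=k_{-j,-m}$. Hence $q$ is real.

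At $k=\infty$, the components of $\xi$ with $j\neq0$ vanish. There ${\cal V}=0$, and averaging $\Phi$ in $n$ gives $\xi'=-\mu(1+\xi)$. Integrating over the period, we obtain $\mu(\infty)=0$, and then $\xi(\infty)=0$.
\end{proof}

\subsection{Smoothness of the curve}

Put $R_1=R+\delta/2$, and let ${\cal A}$ be the annulus $|w|^{\pm1}\leq(R_1/|\kappa|)^N$.

\begin{lemma}\label{lem:smooth}
For large $R$ there is an analytic subset ${\cal Z}\subset{\cal P}$, containing no slice $\kappa={\rm const}\in i\RR$, such that outside ${\cal Z}$ the curve ${\cal C}$ of $u=a+h$ has the following properties.

{\rm (i)} Over ${\cal A}$ it has no singular points other than $(1,1)$.

{\rm (ii)} Of the four points $(\pm1,\pm1)$ it contains only $(1,1)$ and $((-1)^N,1)$. For odd $N$, $\rho=1$ is a simple root of $F$ at both. For even $N$ it is a double root, and $(1,1)$ is an ordinary node.
\end{lemma}

\begin{proof}
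The solutions (\ref{floq}) at the points $k\zeta^j$ are independent, because $y=1+O(1/R)$. So the multipliers over $w=(k/\kappa)^N$ are $e^{2\pi\lambda(k\zeta^j)}$. For $|k|=R_1$ and $j\neq0$,
$$
\lambda(k\zeta^j)-\lambda(k)-im=(\zeta^j-1)(k-k_{jm})+O(1/R)\neq0 .
$$
By this and the symmetry $\iota$, there are no singular points over $\p{\cal A}$.

Consider the triples (parameter, $w$, $\rho$) such that $(w,\rho)\neq(1,1)$ is a singular point over ${\cal A}$. Their closure $\Sigma$ is an analytic set, proper over ${\cal P}$. By Remmert's theorem its projection is analytic. Condition (ii) says that finitely many holomorphic functions on ${\cal P}$ do not vanish. Let ${\cal Z}$ be the union of their zero sets and the projection of $\Sigma$. It remains to find a point outside ${\cal Z}$ for each imaginary $\kappa$.

For $a=0$ the curve is parametrized by
$$
w=z^N,\qquad \rho=e^{2\pi\lambda},\qquad \lambda=k+\eps/k,\qquad k=\kappa z,
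$$
with $\eps>0$. We have ${\rm Re}\,\lambda=(1+\eps|k|^{-2})\,{\rm Re}\,k$. So two different values $k,\tilde k$ can give the same point only if $\tilde k=\bar k$. The slopes $k\,d\lambda/dk=k-\eps/k$ are then conjugate and not real. Thus all singular points are ordinary nodes. Also, $|w|=|\rho|=1$ forces $z=\pm1$, which gives (ii). The values $z=\pm1$ occur at no node other than $(1,1)$.

Take a node $(w_0,\rho_0)\neq(1,1)$ over ${\cal A}$. Write $\tilde k=k\zeta^j=\kappa\tilde z$ and $\lambda(\tilde k)-\lambda(k)=im$. Then $k_{jm}=k-\eps\zeta^{-j}/k$, whence $|k_{jm}|\leq R_1+\eps/R_1<R+\delta$. So $e_{jm}$ is a low mode.

Choose $a$ with all low coefficients non-zero, and consider the parameter $\sigma a$ for small $\sigma$. Work in the basis $z^n$ of $E_w$. By variation of constants, the matrix element of $\p_\sigma M(w_0)|_{\sigma=0}$ from $z^n$ to $\tilde z^n$ is
$$
2\pi\rho_0\,\kappa\,(z-z^{-1})(1-\zeta^{-j})\,a_{jm}\neq0 .
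$$
The correction $h$ does not contribute, since it has only high modes. The opposite matrix element is non-zero for the same reason.

Now take the Schur complement of $\rho-M$ with respect to these two basis vectors. Its diagonal entries $X_1,X_2$ are local coordinates in the $(w,\rho)$-plane, because the slopes differ. The curve becomes
$$
X_1X_2=\sigma^2Y(X_1,X_2,\sigma),\qquad Y(0,0,0)\neq0 .
$$
At a singular point we would have $X_2=\sigma^2\p_1Y$ and $X_1=\sigma^2\p_2Y$, hence $Y=\sigma^2\p_1Y\p_2Y$. This is impossible for small $\sigma\neq0$. So each of these finitely many nodes disappears.

For even $N$, the critical point $(1,1)$ of $F$ is non-degenerate. It therefore remains the only critical point in its neighbourhood for all nearby parameters, and $\Sigma$ stays away from it. Thus $(\log\kappa,\sigma a)\notin{\cal Z}$ for small $\sigma\neq0$.
\end{proof}

\subsection{The Baker-Akhiezer function}

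\begin{lemma}\label{lem:BA}
Outside ${\cal Z}$, the potential $u=a+h$ is a Prym potential. Its curve $\Gamma$ is the normalization of ${\cal C}$ with two points added, its local parameter $k$ is that of (\ref{floq}), and $\theta_n(x,0)\neq0$ for all $n$ and all real $x$.
\end{lemma}

\begin{proof}
\emph{The curve.} Over large $w$ the normalization of ${\cal C}$ is the domain $|k|>R_1$. We add the point $P_\infty$ at $k=\infty$ and, symmetrically, the point $P_0=\iota P_\infty$. All $N$ sheets meet at $P_\infty$, so the resulting compact curve $\Gamma$ is connected. By (ii), $\iota$ has exactly two fixed points $Q_1,Q_2$. For odd $N$ they are $(1,1)$ and $(-1,1)$. For even $N$ they are the two branches of the node: each is preserved because $d\iota=-1$ there. In both cases $w$ is a local parameter at $Q_i$.

Let $\psi(x,P)$ be the Floquet solution of (\ref{psi}) with $\psi_0(0,P)=1$. The basis dual to the solutions (\ref{floq}) consists of solutions $k^{-n}e^{-kx}(1+O(k^{-1}))$ of the equation adjoint to (\ref{phi}). Return to the gauge (\ref{psi}) and apply $S^{-1}=-\sum_{l\geq0}\Lambda^{2l+1}$, which converges on $E_{1/w}$ for $|w|>1$. This gives $\psi(\iota P)$ up to normalization. Thus, as $P\to P_\infty$,
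\begin{equation}\label{as}
\begin{aligned}
\psi_n(x,P)&=(k/\kappa)^ne^{kx}\,e^{u_{-1}(0)-u_{n-1}(x)}\bigl(1+O(k^{-1})\bigr),\\
\psi_n(x,\iota P)&=(k/\kappa)^{-n}e^{-kx}\,e^{u_n(x)-u_0(0)}\bigl(1+O(k^{-1})\bigr).
\end{aligned}
\end{equation}
Let $D$ be the pole divisor of the vector $\psi(0,P)$ on $\Gamma\setminus\{P_0,P_\infty\}$.

\emph{The divisor.} Let $\tilde\psi,\psi^*$ be local, holomorphic, non-vanishing right and left eigenvectors. We claim that $dw/\av{\tilde\psi\psi^*}$ is holomorphic and non-zero outside $P_0,P_\infty$.

At a smooth point of ${\cal C}$ the adjugate of $\rho-M$ is non-zero, since $dF\neq0$. It is therefore a non-vanishing multiple of $\tilde\psi\otimes\psi^*$. Taking the trace, we see that our differential is a non-vanishing multiple of $dw/F_\rho$, which is holomorphic and non-zero.

Outside ${\cal A}$, the function $w$ is a local parameter and the eigenvectors of the $N$ sheets are independent, so $\av{\tilde\psi\psi^*}\neq0$. The same holds at the node. Indeed, the corresponding $2\times2$ block of $M$ is $1+(w-1)M_1(w)$, and the eigenvalues of $M_1(1)$ are the two distinct slopes. The claim follows.

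The left eigenvector $S\tilde\psi(\iota P)$ vanishes only at $Q_1,Q_2$. These zeros are simple, because $z-z^{-1}$ has simple zeros at $z=\pm1$. Consider
$$
d\Omega=\frac{dw}{w\,\av{\psi(P)\,S\psi(\iota P)}} .
$$
It is $\iota$-invariant. By (\ref{as}) it behaves like a non-zero multiple of $dk/k^2$ at $P_\infty$. Hence its divisor is $D+\iota D-Q_1-Q_2$. This proves (\ref{prym}) and $\deg D=g$.

\emph{The value at $Q_1$.} Let $\chi^{(i)}$ be an eigenvector at $Q_i$. It is $2$-periodic and independent of $x$. For odd $N$ we have $\chi^{(1)}=1$. For even $N$, the vectors $\chi^{(1)},\chi^{(2)}$ form a basis of $2$-periodic sequences. The differential $\psi_n(P)\psi_n(\iota P)d\Omega$ has at most simple poles at $Q_1,Q_2$ and no others. The residue theorem gives
$$
r_1(\chi_n^{(1)})^2+r_2(\chi_n^{(2)})^2=0,\qquad r_1r_2\neq0 .
$$
The two components cannot vanish together, so neither vanishes. In particular $Q_1\notin D$. Dividing $\psi_n$ by $\chi_n^{(1)}$ multiplies $v_n$ by a factor $\gamma^{(-1)^n}$. So we may assume that $\psi_n(x,Q_1)=1$.

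\emph{Uniqueness.} Suppose that a non-constant function $\varphi$ has poles at most at $D$. Subtracting a constant, we may assume that it has a zero of order $d\geq1$ at $P_\infty$. By (\ref{as}), the differential
$$
\varphi(P)\bigl(\psi_{1-d}(0,\iota P)-\psi_{-1-d}(0,\iota P)\bigr)d\Omega
$$
has a simple pole at $P_\infty$. It has no other pole, since the bracket vanishes at $Q_1,Q_2$. This is impossible, so $D$ is non-special.

The same argument applies with the origin moved to any $(n,x)$ with $x$ real. Hence any function with the singularities prescribed for $\psi_n(x,\cdot)$ is proportional to it. So $\psi$ is the Baker-Akhiezer function at $t=0$, and $\theta_n(x,0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dense}]
Fix $s$ and take $C_0>\max(2,|\log\kappa|,\|u\|_{s+2})$. Let $a$ be the low part of $u$. Then $\|u-a-h(\kappa,a)\|_s\to0$ as $R\to\infty$. The set ${\cal Z}$ is a proper analytic subset of the connected domain ${\cal P}$. So an arbitrarily small change of $(\kappa,a)$ moves it off ${\cal Z}$, and Lemma \ref{lem:BA} applies.

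The real parameters form a totally real submanifold of maximal dimension, so the change can be made real. For imaginary $\kappa$ it can be made within the slice. Prym potentials are analytic, and a diagonal sequence in $s$ finishes the proof.
\end{proof}

\section{The Cauchy problem}

From now on all potentials are real, and the Prym solutions are those given by Lemma \ref{lem:BA}. We call such a solution regular on a time interval if the $v_n$ are holomorphic and non-zero there for all real $x$.

\subsection{Approximation of solutions}

Let $u$ and $\tilde u$ be smooth real solutions of (\ref{eq}) with parameters $\eps$ and $\tilde\eps$. Then
\begin{align}
\Bigl|\frac d{dt}\|u\|_{H^s}^2\Bigr|&\leq C_s\bigl(1+\|u\|_{H^s}^2\bigr),\label{e1}\\
\Bigl|\frac d{dt}\|u-\tilde u\|_{L^2}^2\Bigr|&\leq C\bigl(\|u-\tilde u\|_{L^2}^2+|\eps-\tilde\eps|^2\bigr),\label{e2}
\end{align}
where the constants depend only on $s$ and on bounds for the parameters and the $C^2$ norms.

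Indeed, ${\cal T}\p_x^2$ is skew-adjoint and $\Pi$ is an orthogonal projection. The terms with an extra derivative are integrated by parts:
$$
2\int u'\,\p_x^su\,\p_x^{s+1}u=-\int u''(\p_x^su)^2,\qquad
2\int(u+\tilde u)'(u-\tilde u)(u-\tilde u)'=-\int(u+\tilde u)''(u-\tilde u)^2 .
$$
The other terms are bounded by the Moser product and composition estimates \cite[Ch.~13]{Tay}.

\begin{lemma}\label{lem:cont}
A Prym solution with real initial potential is a real periodic solution of (\ref{eq}) for small $t$. It remains regular as long as $\|u\|_{C^2}$ stays bounded, and it conserves all $I_l$.
\end{lemma}

\begin{proof}
We have $w=\rho=1$ at $Q_1$. Uniqueness of $\Psi$ therefore gives, for all $t$,
$$
\Psi_{n+N}=w\Psi_n,\qquad \Psi_n(x+2\pi)=\rho\,\Psi_n(x).
$$
Write $\Psi_n=\alpha_nk^ne^{kx+k^2t}(1+\omega_nk^{-1}+\ldots)$ near $P_\infty$. Since $w=(k/\kappa)^N$, we have $\alpha_{n+N}=\kappa^{-N}\alpha_n$ and $\omega_{n+N}=\omega_n$. Equations (\ref{lin}) give
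$$
v_n=\alpha_n/\alpha_{n+1},\qquad f_n/v_n=\omega_n-\omega_{n+2}.
$$
Thus the solution is periodic, has the given $\kappa$, and has $c_0=0$ in (\ref{vu}). So it solves (\ref{eq}). Its Taylor coefficients in $t$ are real by (\ref{eq}).

Comparison with (\ref{formal}) gives $\lambda(k)=k+\sum I_lk^{-l}$. The function $\lambda$ does not depend on $t$. So the $I_l$ are constant for small $t$, and by analyticity on the whole interval of regularity.

Suppose that the solution is regular on $[0,t_*)$ with bounded $C^2$ norm. By (\ref{e1}) and (\ref{eq}) it extends smoothly up to $t=t_*$. Near a point $(x,t_*)$ write $v_n=g_1/g_2$ with holomorphic $g_1,g_2$. The identity $g_1=v_ng_2$ holds for the Taylor series at this point. Divisibility of convergent series in the ring of formal series implies divisibility in the ring of convergent series. So $v_n$ is holomorphic at this point, and it is non-zero because $u$ is bounded. By periodicity the solution is regular beyond $t_*$. Negative times are treated in the same way.
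\end{proof}

\begin{theorem}\label{th:approx}
Let $u$ be a smooth real periodic solution of (\ref{eq}) for $|t|\leq t_0$, with $\eps$ of either sign. Then $u$ is the $C^\infty$ limit of real Prym solutions that have the same periods and are regular for $|t|\leq t_0$.
\end{theorem}

\begin{proof}
Approximate $u|_{t=0}$ by Theorem \ref{th:dense}, and let $u^\nu$ be the corresponding Prym solutions. Let $J_\nu$ be the largest subinterval of $[-t_0,t_0]$ containing $0$ on which $u^\nu$ is regular and $\|u^\nu\|_{C^2}\leq1+\max_t\|u\|_{C^2}$. By Lemma \ref{lem:cont}, it is closed and $u^\nu$ is regular beyond its ends.

On $J_\nu$, estimate (\ref{e1}) bounds all Sobolev norms of $u^\nu$ uniformly in $\nu$, and (\ref{e2}) gives $u^\nu-u\to0$ in $L^2$. By interpolation, $u^\nu-u\to0$ in every $C^s$, uniformly on $J_\nu$. Hence $J_\nu=[-t_0,t_0]$ for large $\nu$. The time derivatives converge by (\ref{eq}).
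\end{proof}

\subsection{Global solutions}

\begin{lemma}\label{lem:coer}
Let $\eps>0$ and let $s$ be a positive multiple of $N$. Upper bounds for $I_1$ and $I_{2s+1}$ imply bounds for $p$ and $\log b$ in $H^s$.
\end{lemma}

\begin{proof}
From (\ref{rec}) we find $\mu_1=\av{\frac12p^2+b}$. Since $b>0$, the quantity $I_1$ bounds $\|p\|_{L^2}$ and $\|b\|_{L^1}$. The identity
\begin{equation}\label{bp}
b_n'=b_n(p_{n+1}-p_{n-1})
\end{equation}
then bounds the oscillation of $\log b_n$ in $x$. So $b$ is bounded above. As $\prod_{n=1}^Nb_n=\eps^N$, it is also bounded away from zero.

Give $p^{(r)}$ the weight $r+1$ and $b$ the weight $2$. By (\ref{rec}) and (\ref{bp}), $\mu_l$ is a polynomial of weight $l+1$ in the $b_n$ and the derivatives of the $p_n$. Among its terms without $b$, none is linear, and the quadratic part is $-\av{p\,(\Lambda-1)^{-l}p^{(l-1)}}$.

Let $l=2s+1$. Since $k_{jm}^N$ is real, we have $k_{jm}^{2s}=|k_{jm}|^{2s}$. Also ${\rm Re}\,(1-\zeta^j)^{-1}=\frac12$. The mean value of the quadratic part is therefore
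$$
\sum_{j\neq0,\;m}\frac{k_{jm}^{2s}}{1-\zeta^j}\,|p_{jm}|^2=\frac12\sum_{j\neq0,\;m}|k_{jm}|^{2s}|p_{jm}|^2\geq c\,\|p^{(s)}\|_{L^2}^2 .
$$

Every other monomial has $e$ factors $b$ and $d$ factors $p^{(r_i)}$, where
$$
2e+d+r=2s+2,\qquad r=\sum r_i,\qquad\mbox{and}\quad e\geq1\ \mbox{ or }\ d\geq3 .
$$
If $d\geq1$, then $r\leq2s-1$. Integrating by parts and using (\ref{bp}), we may assume that all $r_i\leq s$. If $d\leq1$, the integral is at most $C(1+\|p\|_{H^s})$.

If $d\geq2$, estimate the two highest derivatives in $L^2$ and the others, for which $r_i\leq s-1$, in $L^\infty$. With $\|p\|_{L^2}$ bounded, the Gagliardo-Nirenberg inequalities give the bound $C(1+\|p\|_{H^s})^\beta$, where
$$
\beta=\frac{r+d/2-1}{s}=\frac{2s+1-2e-d/2}{s}<2 .
$$
Hence $I_{2s+1}\geq c\|p\|_{H^s}^2-C$. The bound for $\log b$ follows from (\ref{bp}).
\end{proof}

\begin{theorem}\label{th:global}
Let $\eps>0$. For every smooth real periodic initial value, equation (\ref{eq}) has a unique smooth real periodic solution, and it exists for all $t\in\RR$. The functions $p$ and $\log b$ are bounded in every $C^s$, uniformly in $t$. On compact time intervals the solution is the $C^\infty$ limit of Prym solutions with the same $\kappa$ that are regular for all real $t$.
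\end{theorem}

\begin{proof}
Uniqueness follows from (\ref{e2}). Approximate the initial value by Theorem \ref{th:dense}, with $\kappa_\nu=\kappa$. Each $I_l$ is bounded along the sequence. By Lemmas \ref{lem:cont} and \ref{lem:coer}, the functions $p^\nu$ and $\log b^\nu$ are bounded in every $C^s$, uniformly in $\nu$ and in $t$ within the interval of regularity.

By (\ref{eq}), $\p_tu^\nu$ is bounded as well, so $\|u^\nu\|_{C^s}\leq C_s(1+|t|)$. By Lemma \ref{lem:cont}, $u^\nu$ is regular for all $t$. By (\ref{e2}) and interpolation, the sequence converges in $C^\infty$ on compact time intervals. The limit is the required solution.
\end{proof}

\section{Almost periodicity}

\begin{theorem}\label{th:ap}
For the solution in Theorem \ref{th:global}, the function $t\mapsto\log b(\cdot,t)$ is Bohr almost periodic with values in $C^s$, for every $s$. For odd $N$ the same is true of $u$.
\end{theorem}

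Throughout this section $\eps>0$. We describe the curves of the approximating solutions $u^\nu$ and then estimate their theta-functions uniformly in $\nu$.

\subsection{The real curve}

Equation (\ref{phi}) is real, and its multipliers are $W=\kappa^Nw$ and $\rho$. Complex conjugation of $(W,\rho)$ defines an antiholomorphic involution of $\Gamma$ that commutes with $\iota$. Let $\Gamma_\RR$ be its fixed set.

\begin{lemma}\label{lem:M}
The set $\Gamma_\RR$ consists of $g+1$ ovals ${\sf a}_0,\ldots,{\sf a}_g$, so $\Gamma$ is an M-curve. The parameter $k$ extends to a conformal map from one half $\Gamma^+$ of $\Gamma$ onto the upper half-plane with $g$ compact slits along the rays $\arg k=\pi j/N$, $0<j<N$. The oval ${\sf a}_0$ contains $P_0$ and $P_\infty$ and goes to the real axis, and $\iota$ acts by $k\to-\eps/k$. The divisor $D$ has one point on each of ${\sf a}_1,\ldots,{\sf a}_g$. Between two consecutive slits on a ray, the imaginary part of $\lambda=\frac1{2\pi}\log\rho$ changes by at least $\frac12$.
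\end{lemma}

\begin{proof}
Consider the non-constant meromorphic functions $m_n=\phi_{n+1}/\phi_n$, taken at $x=0$. The functions $\arg W,\arg\rho$ are local coordinates wherever $d\log\rho/d\log W$ is finite and not real. Hence the points where $W\notin\RR$ and both arguments lie in $\pi\mathbb Q$ are dense in $\Gamma$.

At such a point, Lemma \ref{lem:sign} applies to ${\rm Re}(e^{i\alpha}\phi)$ for every real $\alpha$. Choose $\alpha$ so that its $n$-th component vanishes. We find that $\phi_n\neq0$ and $\im m_{n-1}\,\im m_n>0$. By continuity, $\im m_n\,\im m_{n'}\geq0$ everywhere. Since the $m_n$ are open maps, the set $\Gamma^+=\{\im m_n>0\}$ does not depend on $n$.

On the boundary of $\Gamma^+$ all $m_n$ are real. There the eigenvector is real, so $W$ and $\rho$ are real. The boundary has no isolated points and the singular points of ${\cal C}$ are isolated. Therefore the boundary is $\Gamma_\RR$, and $\Gamma^+$ is one of the two halves of $\Gamma$.

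On $\Gamma^+$ define
$$
k=\exp\Bigl(\frac1N\sum_{n=1}^N\log m_n\Bigr),\qquad 0<\im\log m_n<\pi .
$$
Then $k^N=W$ and $\im k>0$. By (\ref{as}), $m_n(P)\sim k$ and $m_n(\iota P)\sim-b_{n+1}/k$ as $P\to P_\infty$. So this $k$ is the local parameter at $P_\infty$, the involution $\iota$ preserves $\Gamma^+$, and $\iota^*k=-\eps/k$.

Since $W$ is real on the boundary, the map $k$ is proper over each open sector between adjacent rays $\arg k\in\frac\pi N\ZZ$. Its degree there is one, as is seen near $P_\infty$. Being open, $k$ is injective on all of $\Gamma^+$. Its image contains all the sectors and half-neighbourhoods of $0$ and $\infty$, so it is a slit half-plane. The double of a planar domain with $g+1$ boundary components has genus $g$. This gives the number of ovals.

The function $m_0$ maps the two halves of $\Gamma$ to the two half-planes. So it is unramified on $\Gamma_\RR$ and has a pole on each oval. Its poles other than $P_\infty$ belong to $D$, and $\deg D=g$. This locates $D$.

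Finally, for real $c$ the differential $d\lambda-c\,dk/k$ has $2g+2$ zeros. On $\Gamma_\RR$ it is the differential of ${\rm Re}\,\lambda-c\log|k|$. This function has at least two critical points on each of ${\sf a}_1,\ldots,{\sf a}_g$. It also has one on each of the two arcs of ${\sf a}_0$, because $\lambda\sim k$ at $P_\infty$ and $\lambda\sim\eps/k$ at $P_0$. So all zeros are real, and $k\,d\lambda/dk$ is never real in $\Gamma^+$. Hence $\im\lambda$ is strictly monotone along a ray between slits. On the slits $\rho$ is real, so $\im\lambda\in\frac12\ZZ$.
\end{proof}

\subsection{Uniform estimates}

The modulus of the annulus $r_1<|z|<r_2$ is $\frac1{2\pi}\log(r_2/r_1)$.

\begin{lemma}\label{lem:slits}
There are constants $c,C>0$, independent of $\nu$, with the following property. After renumbering, the slits of the curve of $u^\nu$ are surrounded by disjoint annuli in $\Gamma^+$ with moduli at least
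$$
\beta_i=\max\Bigl(c,\ \frac2\pi\log i-C\Bigr),\qquad i=1,\ldots,g .
$$
\end{lemma}

\begin{proof}
All constants below are independent of $\nu$, because the initial potentials converge in $C^\infty$.

The exponents $\lambda$ over $W=k^N$ are the eigenvalues of the operator $k\Lambda+p+k^{-1}b\Lambda^{-1}-\p_x$ on periodic functions. Truncate both series in (\ref{formal}) at $l=4$, and write the result as $k^ne^{\lambda_*(k)x}\tilde y_n(x,k)$, with $\tilde y$ periodic and
$$
\lambda_*(k)=k+\sum_{l=1}^4I_lk^{-l}.
$$
For large $k$, the matrix $\zeta^{jn}\tilde y_n(x,k\zeta^j)$ and its inverse are bounded. It conjugates our operator to ${\rm diag}\,\lambda_*(k\zeta^j)-\p_x+O(|k|^{-4})$.

The leading part is a normal operator. So for $|k|\geq R_0$, with $R_0$ large, the exponents lie in discs of radius $C|k|^{-4}$ around the points $\lambda_*(k\zeta^j)+im$. An isolated disc contains exactly one exponent, and it is simple.

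Let $k$ move along one of the rays $\arg k=\pi j/N$, $0<j<N$, following a bank of each slit. Since $W$ is real, its $N$-th roots are real or form conjugate pairs. The real parts of different such groups differ by at least $c|k|$. Hence $\lambda$ stays attached to one group, say that of the root $\tilde k$.

This root is not real. Otherwise the multiplier would be real and simple for all larger $|W|$, and the point would lie on the oval ${\sf a}_0$ through $P_\infty$. As $\lambda_*$ has real coefficients, we get
$$
{\rm dist}\bigl(\im\lambda,\tfrac12\ZZ\bigr)={\rm dist}\bigl(\im\lambda_*(\tilde k),\tfrac12\ZZ\bigr)+O(|k|^{-4}).
$$
The derivative of $\im\lambda_*(\tilde k)$ with respect to $|k|$ has absolute value between $c$ and $2$. The left-hand side is $0$ on the slits. By Lemma \ref{lem:M}, it reaches $\frac14$ between any two consecutive slits. Consequently, in $|k|\geq R_0$ the slits have length $O(|k|^{-4})$ and are at distance at least $c$ from each other.

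On a compact annulus in the $W$-plane the polynomials $F$ converge uniformly. So their roots have a common modulus of continuity and are bounded away from $0$. Between consecutive slits, $\arg\rho$ changes by at least $\pi$. Hence the slits are uniformly separated in any fixed compact range of $|k|$ as well. Small $k$ are handled by $\iota$.

For a slit that meets $|k|\geq\sqrt\eps$, take its neighbourhood of a small fixed width with the slit removed. For the other slits take the images of such annuli under $\iota$. These annuli are disjoint. A slit near $|k|=r$ or $|k|=\eps/r$, with $r\geq\sqrt\eps$, gets modulus at least $\max(c,\frac2\pi\log r-C)$. The number of slits with $\eps/r\leq|k|\leq r$ is $O(r)$. Numbering the slits by increasing $r$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ap}]
Take the ovals ${\sf a}_1,\ldots,{\sf a}_g$ as ${\sf a}$-cycles. By Lemma \ref{lem:M} and the facts recalled in the appendix, the period matrix is $iB$ with $B$ real, and the vectors $\vec Z,\vec U_0,\vec U_1,\vec U_2$ in (\ref{btau}) can be taken real.

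For $\vec\ell\in\RR^g$, let $\omega$ be the holomorphic differential with ${\sf a}$-periods $\ell_i$. By the bilinear relations, $(\vec\ell,B\vec\ell)=\frac i2\int_\Gamma\omega\wedge\bar\omega$. Expanding $\omega$ in a Laurent series, we see that the $i$-th annulus contributes at least $\beta_i\ell_i^2$ to this integral. Therefore
$$
B\geq B_0={\rm diag}(\beta_1,\ldots,\beta_g).
$$
It follows that on $\RR^g$ the function
$$
\Theta(\vec Z)=\sum_{\vec\ell\in\ZZ^g}e^{-\pi(\vec\ell,B\vec\ell)+2\pi i(\vec\ell,\vec Z)}
$$
is the convolution of $\Theta_0(\vec Z)=\prod_i\vartheta(Z_i|i\beta_i)$ with a Gaussian probability measure, namely the one with Fourier transform $e^{-\pi(\vec\ell,(B-B_0)\vec\ell)}$. Here $\vartheta$ is the genus one theta-function.

Since $\beta_i\geq c$, we have $\Theta_0>0$ and $|\p_i\Theta_0|\leq Ce^{-\pi\beta_i}\Theta_0$. Both inequalities are preserved by the convolution. Thus $\Theta>0$ and
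$$
|\p_i\log\Theta|\leq C\,i^{-2},
$$
with $C$ independent of $\nu$, and so of the genus. By (\ref{btau}), for all real $T$ and $\tilde T$,
\begin{equation}\label{trans}
\sup_{n,x,t}\bigl|\log b_n^\nu(x,t+T)-\log b_n^\nu(x,t+\tilde T)\bigr|
\leq C\sum_{i=1}^g i^{-2}\,{\rm dist}\bigl((T-\tilde T)U_{2,i},\ZZ\bigr).
\end{equation}

The torus $(\RR/\ZZ)^\infty$ with the metric $\sum_i i^{-2}{\rm dist}$ is compact. So for each $\eta>0$ there is $K$, independent of $\nu$, such that among any $K$ real numbers some two make (\ref{trans}) at most $\eta$. Given $K$ numbers, one pair serves for infinitely many $\nu$. Passing to the limit at each $(n,x,t)$, we see that it serves for $\log b$ too.

Hence the time translates of $\log b$ form a totally bounded set in the supremum norm. By Bochner's criterion, $\log b$ is almost periodic with values in $C^0$. The bounds of Theorem \ref{th:global} and interpolation give the same in every $C^s$. For odd $N$, the operator $1-\Lambda^{-2}$ is invertible on functions with zero average, so $u$ is a linear function of $\log(b/\eps)$.
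\end{proof}

\section{Concluding remarks}

We have shown that the Prym solutions of \cite{KZ} are dense among the smooth periodic solutions of the first B-Toda equation, in both real forms. In the defocusing form they yield global existence and almost periodicity for all smooth data.

Several questions remain open. For $\eps<0$ the integral $I_1$ is indefinite, and we do not know whether smooth periodic solutions can blow up. For even $N$ we have proved almost periodicity of $b$, which determines $u$ only up to a term $(-1)^n\alpha(x,t)$. We have not treated the Cauchy problem for the higher flows, or data of low regularity.

\section*{Appendix: Sign changes and M-curves}
\addcontentsline{toc}{section}{Appendix: Sign changes and M-curves}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A\arabic{lemma}}

\paragraph{Sign changes.}
The following is a form of the variation diminishing property of cyclic Jacobi systems \cite{FO}. We include the short proof.

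\begin{lemma}\label{lem:sign}
Let $p$ be real and $b>0$. Let $\phi\neq0$ be a real solution of (\ref{phi}) such that $\phi_{n+N'}=c\,\phi_n$ and $\phi_n(x+X)=\tilde c\,\phi_n(x)$, where $N'$, $X$, $c$ and $\tilde c$ are positive. Then $\phi_n(x)=0$ implies $\phi_{n-1}(x)\phi_{n+1}(x)<0$.
\end{lemma}

\begin{proof}
Let ${\cal N}(x)$ be the number of sign changes of $\phi$ over a period in $n$, ignoring zeros. Suppose that at $x_0$ there is a block $\phi_1=\ldots=\phi_d=0$ with $\phi_0\phi_{d+1}\neq0$. By induction, (\ref{phi}) gives for $2i\leq d$
$$
\phi_i\sim C_i\,\phi_0(x_0)(x-x_0)^i,\qquad \phi_{d+1-i}\sim\tilde C_i\,\phi_{d+1}(x_0)(x-x_0)^i,\qquad C_i,\tilde C_i>0 .
$$
If $d$ is odd and $\phi_0\phi_{d+1}>0$, the first formula also holds for the middle entry. If $d$ is odd and $\phi_0\phi_{d+1}<0$, the middle entry does not affect the count.

So just to the right of $x_0$ the block contributes as much as at $x_0$. Just to the left it contributes at least two more, except when $d=1$ and $\phi_0\phi_2<0$, in which case it contributes the same. Thus ${\cal N}$ is non-increasing. Being periodic, it is constant, and only the exceptional case can occur.
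\end{proof}

\paragraph{M-curves.}
We use the following standard facts; see \cite[Ch.~6]{Fay} and \cite[section 2]{BCT}. Let $\Gamma$ be an M-curve with ovals ${\sf a}_0,\ldots,{\sf a}_g$. Complete ${\sf a}_1,\ldots,{\sf a}_g$ to a canonical basis by cycles that change sign under conjugation. Then the normalized holomorphic differentials are real, and the period matrix is purely imaginary. For $P_\infty\in{\sf a}_0$, the function $\Theta(\vec A(P)-\vec A(P_\infty)+\vec Z)$ has one zero on each of ${\sf a}_1,\ldots,{\sf a}_g$ if and only if $\vec Z$ is real modulo the lattice.

In our case $\vec U_0$ is an integral of real differentials along ${\sf a}_0$. By the bilinear relations, $\vec U_1$ and $\vec U_2$ are real combinations of the Taylor coefficients of these differentials in the real local parameters at $P_\infty$ and $P_0$. So all three vectors are real.

\end{document}
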